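\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cl}{\mathcal{A}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Planar $\ell_1$ clusters]{Exact minimizers and $N^{1/2}$ law\\ for planar $\ell_1$ clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cheapest way to enclose and separate $N$ planar regions of unit area, when length is measured in the $\ell_1$ norm and interfaces have weight $\eta\in(0,2)$. We determine all minimizers for every $N$ if $\eta\le1/2$, and for an explicit set of $N$ of density $1/2$ if $\eta\le1$. For all $\eta$ and $N$ we compute the minimal energy up to ${\rm O}(N^{-1/2})$, and we prove that minimizers differ from a square by an area ${\rm O}(N^{1/2})$. The exponent $1/2$ is sharp. For rigid square cells the corresponding exponent is $3/4$.
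\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the {\it multi-bubble problem} for equal areas and for the perimeter
$$\Per(A):=\int_{\partial^*A}\big(|\nu_1|+|\nu_2|\big)\,{\rm d}\mathcal H^1,\qquad A\subset\Rz^2 .$$
An {\it $N$-cluster} $\Cl=(A_1,\dots,A_N)$ is a family of disjoint sets of finite perimeter and unit area, called {\it cells}. No connectedness or regularity is assumed, and null sets are disregarded. Writing $U:=A_1\cup\dots\cup A_N$, we set
\begin{equation}\label{problem}
\En(\Cl):=\frac\eta2\sum_{i=1}^N\Per(A_i)+\Big(1-\frac\eta2\Big)\Per(U),\qquad E_N:=\inf_{\Cl}\En(\Cl).
\end{equation}
Thus the outer boundary has weight $1$ and the interfaces between cells have weight $\eta\in(0,2)$. The classical case is $\eta=1$, while $\eta<1$ describes a polycrystal whose grain boundaries cost less than its free surface.

Our aim is to find $E_N$ and the minimizers for an arbitrary number of cells. We let $\tau:=(2-\eta)/\eta$, and we write $N$ in the unique form
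\begin{equation}\label{klr}
N=kl+r,\qquad k\in\Nz,\quad l\in\{k,k+1\},\quad 0\le r<l .
\end{equation}
A {\it row} is a rectangle with sides parallel to the axes, cut by vertical segments into cells of unit area. A {\it wall with $p$ rows} is a rectangle obtained by stacking, in any order, $p$ rows whose numbers of cells $n_1,\dots,n_p$ differ by at most one and whose common width is $\big(\sum_jn_j(n_j+\tau)/(p+\tau)\big)^{1/2}$.

Our first result identifies the minimizers.

\begin{theorem}[Exact Minimizers]\label{main1}
Assume one of the following conditions:
$$\text{\rm(a) }\ \eta\le1/2,\qquad\quad\text{\rm(b) }\ \eta\le1\ \text{ and }\ 2r\le k,\qquad\quad\text{\rm(c) }\ r=0 .$$
Then
\begin{equation}\label{exact}
E_N=2\eta\sqrt{(l+\tau)\big(kl(k+\tau)+r(2k+1+\tau)\big)} .
\end{equation}
Up to translations and a rotation by $\pi/2$, the minimizers are exactly the walls with $l$ rows and, if $\eta=1$, the walls with $k$ rows.
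\end{theorem}

Case (a) covers every $N$. For $\eta=1$, case (b) gives
$$E_N=2\sqrt{(k+1)(l+1)(kl+2r)}\qquad\text{for }N=1,2,4,5,6,7,9,10,12,13,16,\dots,$$
and these are precisely the values of $N$ for which a minimizer fills a rectangle (Remark \ref{sharp}). We do not determine the minimizers outside (a)--(c), for instance when $\eta=1$ and $N=3$. The next two results, however, hold for all parameters. Let $F$ be the $1$-periodic function given for $\rho\in[0,1]$ by
\begin{equation}\label{F}
F(\rho):=\begin{cases}\rho(1-\rho)&\text{if }\rho\le\tau/2,\\[2pt] \big(\tau-\frac{\tau^2}{4\rho}\big)(1-\rho)&\text{if }\rho>\tau/2 .\end{cases}
\end{equation}

\begin{theorem}[Energy Expansion]\label{main2}
For every $\eta\in(0,2)$,
$$E_N=2\eta N+2(2-\eta)\sqrt N+\eta F(2\sqrt N)+{\rm O}(N^{-1/2}).$$
\end{theorem}

\begin{theorem}[$N^{1/2}$ Law]\label{main3}
For every $\eta\in(0,2)$ there is $C>0$ such that each $N$-cluster with $\En(\Cl)\le E_N+N^{-1/2}$, in particular each minimizer, satisfies
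\begin{equation}\label{law}
\min_{a\in\Rz^2}\big|U\,\triangle\,\big(a+[0,\sqrt N]^2\big)\big|\le CN^{1/2}.
\end{equation}
For the minimizers with $N=k(k+1)$ the left-hand side is at least $N^{1/2}+{\rm o}(N^{1/2})$.
\end{theorem}

The three theorems are proved in Sections \ref{sec1}, \ref{sec2}, and \ref{sec3}, respectively.

Planar clusters for general norms were introduced in \cite{MFG}, where the $\ell_1$ problem is solved for $N=2$; see also \cite{DOP}, then \cite{WBT,FGS2} for general $\eta$, and \cite{FGS3} for three dimensions. To our knowledge, the only case of \eqref{problem} solved so far for $N\ge3$ is $N=k^2$, where it is enough to apply $\Per(A)\ge4|A|^{1/2}$ to each term. For other $N$ the same inequality gives $E_N$ up to ${\rm O}(1)$, and its quantitative version \cite{FMP}, used as in \cite{CL}, gives \eqref{law} with exponent $3/4$. For the Euclidean perimeter we refer to \cite{Foisy,Wichiramala,PT} for $N=2,3,4$, to \cite{Hales} for the leading term of the energy, and to \cite{HM,CMG} for the questions of the next terms and of the shape of large clusters. Theorems \ref{main2} and \ref{main3} answer the $\ell_1$ versions of these questions. Patterns made of rows are familiar from the problem of cutting a square into rectangles so that the largest perimeter is minimal \cite{AK,KMW}.

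If the cells are forced to be lattice squares, \eqref{problem} becomes the edge-isoperimetric problem in $\Zz^2$, whose minimizers obey a sharp $N^{3/4}$ law \cite{MPS}. Part of our argument resembles the proof of the $N^{3/4}$ law in $\Zz^3$ by Mainini, Piovano, Schmidt, and Stefanelli \cite{MPSS} (see \cite{MS} for $\Zz^d$). There, the levels of a minimizer are rearranged until only a box with one incomplete face is left, lines are then transferred without raising the energy, and the rounding of a square root decides how far this can go. Deformable cells cannot be rearranged in this way. We record only how many cells each line meets, together with one inequality which expresses the area constraints (Lemma \ref{key}). On these data a rearrangement in a similar spirit can be performed, and it ends with a rectangle with at most one incomplete block.

\section{Mathematical Setting}

This section fixes the notation and describes the rearrangement.

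Given a cluster, let $I_i$ be the set of $x$ such that $A_i$ meets $\{x\}\times\Rz$ in positive length, and define $J_i$ likewise with horizontal lines. We put
$$I:=\bigcup_iI_i,\quad J:=\bigcup_iJ_i,\quad W:=|I|,\quad H:=|J|,\quad m:=\sum_i1_{I_i},\quad n:=\sum_i1_{J_i}.$$
We call $m(x)$ and $n(y)$ the {\it loads} of the corresponding lines. The {\it void} $(I\times J)\setminus U$ has area $Z:=WH-N$. Finally, let
$$S_1:=\int_Im,\qquad S_2:=\int_Jn,\qquad e_1:=S_1+\tau W,\qquad e_2:=S_2+\tau H .$$
By slicing \cite[Section 3.11]{AFP}, $\frac12\Per(A)$ is the integral, over all horizontal and vertical lines, of the number of intervals in the section of $A$. Hence, as in \cite{FGS2} for $N=2$,
\begin{equation}\label{slicing}
\En(\Cl)/\eta\ \ge\ e_1+e_2+\tau b\ \ge\ 2\sqrt{e_1e_2},
\end{equation}
where $b$ is the measure of the set of such lines on which $U$ has at least two intervals. Conversely, if rows with $n_j$ cells and widths $W_j$ are stacked by decreasing width and aligned on the left, then
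\begin{equation}\label{stack}
\En(\Cl)/\eta=\tau\max_jW_j+\sum_j\Big(W_j+\frac{n_j(n_j+\tau)}{W_j}\Big).
\end{equation}

The area constraints will be used only through the following weighted form of the planar Loomis--Whitney inequality \cite{LW}.

\begin{lemma}\label{key}
For all bounded measurable $f$ on $I$ and $g$ on $J$,
\begin{equation}\label{keyineq}
\int_Uf(x)g(y)\,{\rm d}x\,{\rm d}y\le\Big(\int_Imf^2\Big)^{1/2}\Big(\int_Jng^2\Big)^{1/2}.
\end{equation}
Assume that $Z=0$, that $m\equiv p$ on $I$, that $\En(\Cl)=\eta(e_1+e_2)$, and that $\int_Im^{-1}\int_Jn^{-1}=1$. Then $U$ is a rectangle and $\Cl$ consists of $p$ rows of width $W$.
\end{lemma}

\begin{proof}
Since $A_i\subset I_i\times J_i$ and $|A_i|=1$, we have $\int_{A_i}fg\le(\int_{I_i}f^2)^{1/2}(\int_{J_i}g^2)^{1/2}$. Summing over $i$ and using the Cauchy--Schwarz inequality once more gives \eqref{keyineq}.

Under the further assumptions, equality holds for $f=1/p$ and $g=1/n$. Equality in the first step means that $A_i=I_i\times J_i$ and that $n$ is constant on $J_i$. Equality in the second step makes $|I_i|\,n^2/|J_i|$ independent of $i$. As $|I_i||J_i|=1$, the height $|J_i|$ is then determined by the value of $n$ on $J_i$. Moreover, $I_i,J_i,I,J$ are intervals because $\En(\Cl)=\eta(e_1+e_2)$. The cells along the bottom side of $U$ share a value of $n$, so they have the same height and form a row. The same argument applies to the cells directly above this row, and so on.
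\end{proof}

\begin{definition}
An {\it array} consists of finitely many columns with widths $x_i>0$ and loads $m_i\in\Nz$, finitely many rows with heights $y_j>0$ and loads $n_j\in\Nz$, and entries $0\le a_{ij}\le x_iy_j$, such that the matrix $B:=\big(a_{ij}/\sqrt{m_ix_in_jy_j}\big)$ has operator norm $\|B\|\le1$. Equivalently,
\begin{equation}\label{array}
\sum_{i,j}a_{ij}f_ig_j\le\Big(\sum_im_ix_if_i^2\Big)^{1/2}\Big(\sum_jn_jy_jg_j^2\Big)^{1/2}\quad\text{for all }f,g .
\end{equation}
Its {\it area} is $\sum a_{ij}$, and the block $(i,j)$ is {\it full} if $a_{ij}=x_iy_j$. We set $W:=\sum x_i$ and $S_1:=\sum m_ix_i$, and we define $H,S_2,e_1,e_2,Z$ accordingly.
\end{definition}

By Lemma \ref{key}, the level sets of $m$ and $n$ turn each $N$-cluster into an array of area $N$ with the same $e_1,e_2,Z$. Taking $f=g=1$ we see that every array of area $N$ satisfies
\begin{equation}\label{SS}
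S_1S_2\ge N^2 .
\end{equation}

\begin{lemma}\label{average}
Let $u$ be a bounded measurable integer-valued function on a set $I\subset\Rz$ of finite positive measure, with mean $M+\rho$, where $M\in\Zz$ and $\rho\in[0,1)$. Then there is $I'\subset I$ with $|I'|=\rho|I|$ and $\int_{I'}u=(M+1)|I'|$. The mean of $u$ on $I\setminus I'$ is $M$.
\end{lemma}

\begin{proof}
Let $\rho>0$, and take a set of measure $\rho|I|$ on which $u$ assumes its largest values. Either $u\ge M+1$ on this set, or $u\le M$ outside it. In both cases the mean of $u$ on the set is at least $M+1$. On a set of the same measure carrying the smallest values, the mean is at most $M+\rho$. We conclude by passing continuously from one set to the other.
\end{proof}

\begin{definition}
The {\it straightening} of an array is obtained as follows. Apply Lemma \ref{average} to the column load, regarded as a step function on $(0,W)$. Split each column, with its entries, in proportion to its parts inside and outside $I'$. Merge the parts inside into one column of load $M+1$, and the other parts into one column of load $M$, by adding widths and entries. Then do the same for the rows.
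\end{definition}

Splitting preserves \eqref{array} by convexity, and merging amounts to restricting \eqref{array} to fewer vectors $f$. So the straightening is an array with the same area and the same $e_1,e_2,Z$. It is {\it straight}: it has at most two columns and two rows, with consecutive loads.

We close the section with some arithmetic. For $p,q\in\Nz$ let $G(p,q):=pq(p+\tau)(q+\tau)$ and
\begin{equation}\label{L}
L_{p,q}(t):=(p+\tau)\big((2q+1+\tau)t-pq(q+1)\big).
\end{equation}
This is the affine function with values $G(p,q)$ at $pq$ and $G(p,q+1)$ at $p(q+1)$. Expanding, one checks that
\begin{align}
L_{p,q}(t)&=t^2+\tau t(p+q+\tau)+(t-pq)\big((q+1)(p+\tau)-t\big)\label{L1}\\
&=t^2+\tau t(p+q+1+\tau)-\big(p(q+1)-t\big)\big(q(p+\tau)-t\big).\label{L2}
\end{align}
Define $\Psi$ on $[1,\infty)$ by $\Psi:=L_{l,k}$ on $[kl,(k+1)l]$, for $k\in\Nz$ and $l\in\{k,k+1\}$. This function is continuous and its slopes strictly increase, so it is convex. Also, $\Psi(t)/t$ is increasing. The right-hand side of \eqref{exact} is $2\eta\sqrt{\Psi(N)}$. By \eqref{stack}, this is the energy of the walls listed in Theorem \ref{main1}.

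\section{Exact minimizers: Proof of Theorem \ref{main1}}\label{sec1}

Conditions (a) and (b) correspond to $\tau\ge3$ and to $\tau\ge1$, $2r\le k$. We need two comparison lemmas.

\begin{lemma}\label{arith}
Let $\tau\ge1$ and let $N$ be as in \eqref{klr}. Then
\begin{equation}\label{Psibounds}
\Psi(N)\le N^2+\tau N(k+l+1+\tau),\qquad\Psi(N)\le N^2\Big(1+\frac\tau k\Big)\Big(1+\frac\tau l\Big).
\end{equation}
Moreover, $G(p,q)\ge\Psi(pq)$ for all $p,q\in\Nz$, and equality requires $|p-q|\le1$, or $|p-q|=2$ and $\tau=1$. Consequently $L_{p,q}\ge\Psi$ on $[pq,p(q+1)]$.
\end{lemma}

\begin{proof}
By \eqref{L2}, the two sides of the first inequality differ by $(l-r)(\tau k-r)\ge0$. The second one holds because $L_{l,k}(t)/t^2$ is nonincreasing for $t\ge kl$.

Now let $N=pq$, so that $G(p,q)=N^2+\tau N(p+q+\tau)$ and $p+q\ge2\sqrt N$. If $r=0$, then $p+q\ge k+l$, with equality only for $\{p,q\}=\{k,l\}$. If $r\ge1$, then $p+q\ge k+l+1$ and the first inequality in \eqref{Psibounds} applies. In this case equality forces $\tau=1$, $r=k=l-1$, and $\{p,q\}=\{k,k+2\}$. The last assertion follows from the convexity of $\Psi$.
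\end{proof}

For $P,K\in\Nz$ we set
$$t_{P,K}:=PK+K/2,\qquad h_{P,K}:=2\sqrt{L_{P,K}(t_{P,K})}-2t_{P,K}.$$

\begin{lemma}\label{half}
Let $1\le\tau\le3$, $P\le K+1$, and $K\le2P$. Then $2\sqrt{L_{P,K}(t)}-2t$ is nondecreasing on $[PK,P(K+1)]$. If also $P+K\ge k+l$, then
$$h_{l,k}\le h_{P,K}\le\tau(P+K+1).$$
\end{lemma}

\begin{proof}
On the given interval $L_{P,K}\le G(P,K+1)\le(K+1)^2(P+\tau)^2$, whereas $L_{P,K}'\ge2(K+1)(P+\tau)$. This proves the monotonicity.

Let $s:=P+K$. By \eqref{L1}, $h_{P,K}$ is the positive root of
\begin{equation}\label{root}
h+\frac{h^2}{4t_{P,K}}=\chi_{P,K}:=\tau s+\tau^2+\frac12+\Big(\tau-\frac12\Big)\frac{K+1}{2P+1}.
\end{equation}
Since $\chi_{P,K}\le\tau(s+1)+\tau^2$ and $4t_{P,K}\le(s+1)^2$, we get $h_{P,K}\le\tau(s+1)$.

Let $q:=\lfloor s/2\rfloor$, $p:=s-q$, and $j:=K-q\ge0$. We have
$$\chi_{P,K}-\chi_{p,q}=\frac{j(2\tau-1)(s+3/2)}{(2P+1)(2p+1)},\qquad\frac1{4t_{P,K}}-\frac1{4t_{p,q}}=\frac{j(q-P-1/2)}{Kq(2P+1)(2p+1)}.$$
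From $s+1\le2q+2$, $q\le2P$, and $q-P\le(K-P)/2\le K/4$ it follows that $(s+1)(q-P-1/2)\le Kq/2$. Also $h_{p,q}^2\le\tau^2(s+1)^2\le2(2\tau-1)(s+1)^2$, because $1\le\tau\le3$. Hence
$$h_{p,q}+\frac{h_{p,q}^2}{4t_{P,K}}\le\chi_{P,K},$$
that is, $h_{p,q}\le h_{P,K}$. If $s=k+l$, then $(p,q)=(l,k)$ and we are done. If $s>k+l$, then \eqref{root} and $4t_{p,q}\ge s^2$ give $h_{p,q}\ge\tau s\ge\tau(k+l+1)\ge h_{l,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In Steps 1--6 we assume (a) or (b), and $N\ge2$. Case (c), which includes $N=1$, is treated in Step 7. We claim that
\begin{equation}\label{claim}
\text{every array of area $N$ with $e_1e_2\le\Psi(N)$ has $Z=0$ and $e_1e_2=\Psi(N)$.}
\end{equation}

\subsection*{Step 1.} We first consider arrays without void. Put $X_{ij}:=x_iy_j/(m_in_j)$ and $\lambda:=\sum X_{ij}$. If $Z=0$, then $B=(\sqrt{X_{ij}})$ has rank one, so $\lambda=\|B\|^2\le1$. Moreover $e_1e_2=\sum X_{ij}G(m_i,n_j)$ and $N=\sum X_{ij}m_in_j$. Therefore
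\begin{equation}\label{novoid}
e_1e_2-\Psi(N)=\sum_{i,j}X_{ij}\big(G(m_i,n_j)-L_{l,k}(m_in_j)\big)+kl(k+1)(l+\tau)(1-\lambda).
\end{equation}
All terms on the right are nonnegative, by Lemma \ref{arith} and since $\Psi\ge L_{l,k}$.

The product $e_1e_2$ attains its minimum over the arrays of area $N$. Indeed, we may consider only straight arrays, and we may assume $e_1=e_2$ after multiplying widths and dividing heights by a common factor. A bound on $e_1e_2$ then bounds widths and heights. It also bounds the loads, because $WH\ge N$. Finally, \eqref{array} is a closed condition, and columns or rows of size zero can be deleted.

Since straightening preserves $Z$, \eqref{claim} follows once we show that straight optimal arrays have no void. In Steps 2--5 we argue by contradiction, and we fix a straight optimal array with
$$Z>0,\qquad e_1=e_2,\qquad e_1e_2\le\Psi(N).$$

\subsection*{Step 2.} Here we locate the void.

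Suppose that a row of load $n$ and height $y$ has no full block. Take $\sigma>1$ close to $1$ and $\eps>0$ small, and define $\sigma'$ by $(1-\eps)\sigma'+\eps\sigma n/(n+1)=1$. Replace the row by two rows with loads $n$ and $n+1$, heights $(1-\eps)y/\sigma'$ and $\eps y/\sigma$, and entries equal to $1-\eps$ and $\eps$ times the old ones. No block is overfilled, and both $BB^T$ and the area are unchanged. The derivative of $e_2/y$ with respect to $\eps$ at $\eps=0$ is
$$(n+\tau)\Big(\frac{\sigma n}{n+1}-2\Big)+\frac{n+1+\tau}\sigma .$$
At $\sigma=1$ this expression equals $(1-\tau)/(n+1)\le0$ and has a negative derivative in $\sigma$. This contradicts optimality. So every row, and likewise every column, has a full block.

It follows that there are two columns, with loads $m_0=M$ and $m_1=P:=M+1$, and two rows, with loads $n_0=K$ and $n_1=K+1$. By symmetry we assume $M\le K$. From \eqref{SS} we get
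\begin{equation}\label{crude}
e_1e_2>N^2\Big(1+\frac\tau P\Big)\Big(1+\frac\tau{K+1}\Big).
\end{equation}
As $p\mapsto\log(1+\tau/p)$ is convex and decreasing, the second bound in \eqref{Psibounds} excludes $P+K+1\le k+l$. Together with the first bound, this yields
\begin{equation}\label{sum}
P+K\ge k+l,\qquad e_1e_2\le N^2+\tau N(P+K+1+\tau).
\end{equation}

Next, no redistribution of the area among the blocks can produce $\|B\|<1$. Otherwise we could increase an entry slightly, and then restore the area by multiplying all widths and entries by a factor less than $1$. In particular $\|B\|=1$.

The singular value $1$ is simple. If it were not, $B$ would be orthogonal and nonnegative, hence a permutation matrix. Its two nonzero blocks would be full, with integer areas $N'$ and $N-N'$. By the Cauchy--Schwarz inequality and $4(N-1)\ge(k+l-1)^2$ we would obtain
$$\sqrt{e_1e_2}\ge\sqrt{S_1S_2}+\tau\sqrt{WH}\ge N+\tau\big(\sqrt{N'}+\sqrt{N-N'}\big)\ge N+\tau\,\frac{k+l+1}2 .$$
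This is incompatible with \eqref{Psibounds}, since $4N<(k+l+1)^2$.

The leading singular vectors of $B$ provide nonzero $f,g\ge0$ with
\begin{equation}\label{perron}
\sum_ja_{ij}g_j=m_ix_if_i,\qquad\sum_ia_{ij}f_i=n_jy_jg_j,
\end{equation}
and $\partial\|B\|/\partial a_{ij}$ is a fixed positive multiple of $f_ig_j$. Let $(i,j)$ be a block which is not full, and let $i':=1-i$, $j':=1-j$. Moving area from a nonzero block into $(i,j)$ cannot decrease $\|B\|$. Hence $f_ig_j$ is at least the corresponding product for any nonzero block, and in particular it is positive. The blocks $(i',j)$ and $(i,j')$ are full, so $f_i\ge f_{i'}$ and $g_j\ge g_{j'}$.

If $(i',j')$ were not full either, $f$ and $g$ would be constant. With $\sigma:=f_0/g_0$, \eqref{perron} would give $N=\sigma S_1=S_2/\sigma$, $H\ge\sigma P$, and $W\ge(K+1)/\sigma$. Then
$$e_1e_2=N^2+\tau N(H/\sigma+\sigma W)+\tau^2WH>N^2+\tau N(P+K+1+\tau),$$
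against \eqref{sum}. So the column $i'$ is entirely full, and \eqref{perron} gives $m_{i'}f_{i'}>m_if_i$. Hence $i=0$, and in the same way $j=0$.

We call an array with loads $M,P$ and $K,K+1$ {\it notched} if $(0,0)$ is its only block which is not full. We have shown that our optimal array is notched.

\subsection*{Step 3.} We now estimate $e_1e_2$ for a notched array of arbitrary area $t$. Write $X:=X_{00}$, $T:=X_{11}$, and $\omega:=Z/(MK)>0$. The entries of $B$ are $\sqrt{X_{ij}}$, except for $B_{00}=\sqrt X-\omega/\sqrt X$. Since $\|B\|\le1$, we have $1-\sum B_{ij}^2+(\det B)^2\ge0$ and $X_{10}+T\le1$. Using $X_{01}X_{10}=XT$, we deduce that
\begin{equation}\label{R}
R:=1+2\omega-\lambda\ge\frac{\omega^2(1-T)}X>0,\qquad X_{01}\ge\frac{XT}{1-T}.
\end{equation}
As $t=\sum X_{ij}m_in_j-MK\omega$, every affine function $L(u)=cu-c_0$ satisfies
\begin{equation}\label{identity}
e_1e_2-L(t)=\sum_{i,j}X_{ij}\Delta_{ij}+c_0R-(2c_0-cMK)\,\omega,
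\end{equation}
where $\Delta_{ij}:=G(m_i,n_j)-L(m_in_j)$. Let
$$\delta:=K-M\ge0,\qquad\gamma:=2(K+1)+(\tau-1)(\delta+1),\qquad\beta:=K+1-\tfrac12(\tau-1)M .$$
For the two relevant choices of $L$, formula \eqref{L} gives the following values.
$$\begin{array}{c|ccccc}
L&\Delta_{00}&\Delta_{01}&\Delta_{10}&\Delta_{11}&2c_0-cMK\\ \hline
L_{K,M}&0&(\tau-1)M\delta&0&\gamma P&(1-\tau)MK(K+\tau)\\
L_{P,K}&\gamma K&(\tau+1)(K+1)\delta&0&0&2K(P+\tau)\beta
\end{array}$$
The first line shows that
\begin{equation}\label{minus}
e_1e_2>L_{K,M}(t)+\gamma PT=L_{P,K}(t)+\gamma\big(PT-(t-PK)\big).
\end{equation}
For the second line, put
\begin{equation}\label{Lambda}
\Lambda:=(1-T)\gamma K+T(\tau+1)(K+1)\delta=\gamma K-TM(2K+1+\tau).
\end{equation}
Here $c_0=PK(K+1)(P+\tau)$. By \eqref{R}, the first two terms on the right of \eqref{identity} add up to at least
$$\frac{X\Lambda}{1-T}+\frac{c_0\,\omega^2(1-T)}X\ge2\omega\sqrt{c_0\Lambda}.$$
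We conclude that a notched array with $e_1e_2\le L_{P,K}(t)$ must satisfy
\begin{equation}\label{necessary}
T<\frac{t-PK}P,\qquad\beta>0,\qquad P(K+1)\Lambda\le K(P+\tau)\beta^2 .
\end{equation}

\subsection*{Step 4.} We return to the optimal array and settle case (a).

If $N\le MK$, then $e_1e_2>N(M+\tau)(K+\tau)\ge N\Psi(MK)/(MK)\ge\Psi(N)$. If $MK\le N\le PK$, then \eqref{minus} and Lemma \ref{arith} give $e_1e_2>\Psi(N)$. If $N\ge P(K+1)$, then \eqref{crude} contradicts \eqref{sum}. Hence
\begin{equation}\label{range}
PK<N\le P(K+1)-1 .
\end{equation}
By Lemma \ref{arith} we have $e_1e_2\le L_{P,K}(N)$. So \eqref{necessary} holds with $t=N$, and in particular $1-T>1/P$.

Let $\tau\ge3$, so that $\beta\le\delta+1$. If $\delta=0$, then $P\Lambda>\gamma K>K(P+\tau)$. If $\delta\ge1$, then \eqref{Lambda} gives $\Lambda\ge(\tau+1)(K+1)\delta$, while $P(\tau+1)>P+\tau$ and $(K+1)^2\delta\ge K(\delta+1)^2$, because $\delta\le K$. In both cases the last inequality in \eqref{necessary} fails.

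\subsection*{Step 5.} To settle case (b) we transfer lines from one load to the other. We may assume $1\le\tau\le3$.

Consider first a notched array with $T<K/(2P)$. Since $P(\delta+1)\ge K+1$, \eqref{Lambda} gives
$$\frac{P\Lambda}K>(K+1)(P+1)+(\tau-1)\Big(P(\delta+1)-\frac M2\Big)\ge(P+\tau)\beta .$$
As $\beta\le K+1$, this violates \eqref{necessary}. Using also the first condition in \eqref{necessary}, we obtain for all notched arrays of area $t$ that
\begin{equation}\label{good}
T<K/(2P)\quad\text{or}\quad t\le t_{P,K}\qquad\Longrightarrow\qquad e_1e_2>L_{P,K}(t).
\end{equation}

For the optimal array this means $N>t_{P,K}$. Thus $K<2P$ by \eqref{range}, and Lemma \ref{half} applies. The assumption $2r\le k$ says that $N\le t_{l,k}$. By \eqref{SS} and $e_1=e_2$ we get
\begin{equation}\label{chain}
\tau(W+H)\le e_1+e_2-2N\le2\sqrt{\Psi(N)}-2N\le h_{l,k}\le h_{P,K}\le\tau(P+K+1).
\end{equation}
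Hence $H\le P$ or $W\le K+1$.

Suppose that $H\le P$. From the column of load $P$ we split off a part of width $P\eps$. We change its width to $M\eps$ and its load to $M$, keeping its blocks full, which does not affect the matrix $B$. Then we merge it with the column of load $M$. The result is a notched array of area $t=N-\eps H$, in which $e_1$ has dropped by $(2M+1+\tau)\eps\ge2H\eps$. So $e_1+e_2-2t$ has not increased. If $W\le K+1$, we do the same with the rows.

During the transfer $T$ tends to $0$. We can therefore stop at a point where $t_{P,K}\le t\le N$ and one of the alternatives in \eqref{good} holds. There, by Lemma \ref{half} and \eqref{chain},
$$h_{P,K}\le2\sqrt{L_{P,K}(t)}-2t<e_1+e_2-2t\le h_{P,K}.$$
This contradiction completes the proof of \eqref{claim}.

\subsection*{Step 6.} We now go back to clusters. Formula \eqref{exact} follows from \eqref{slicing} and \eqref{claim}. For a minimizer we also find $\En(\Cl)=\eta(e_1+e_2)$, $e_1=e_2$, and $Z=0$, and all the terms in \eqref{novoid} vanish for its array. So $\int_Im^{-1}\int_Jn^{-1}=\lambda=1$. By Lemma \ref{arith}, and since $\Psi>L_{l,k}$ outside $[kl,(k+1)l]$, for almost all $(x,y)\in I\times J$ the unordered pair $\{m(x),n(y)\}$ is one of
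$$\{k,l\},\qquad\{k+1,l\},\qquad\{k,k+2\},$$
the last one being possible only if $\tau=1$ and $l=k+1$.

Thus $m(x)+n(y)$ takes at most two values, and they are consecutive. Hence one of the two loads is constant, and after a rotation $m\equiv p$. By Lemma \ref{key} the cluster consists of $p$ rows, whose numbers of cells differ by at most one. The relation $e_1=e_2$ fixes their width, so the cluster is a wall.

It remains to find $p$. Recall that $N$ is the average of the products $m_in_j$ with weights $X_{ij}$. The second and third pairs have product larger than $N$ (for the third one, use $2r\le k$). So the first pair occurs, and $p\in\{k,l\}$. If $r=0$, the two choices differ by a rotation. If $r>0$ and $p=k\ne l$, the third pair must occur, and then $\tau=1$.

\subsection*{Step 7.} Finally, let $N=kl$ and let $\tau>0$ be arbitrary. Denote by $\langle\cdot\rangle$ the mean over $U$. We use $e_1e_2\ge\int_U(m+\tau)(n+\tau)$, and \eqref{keyineq} with $f^2=1+\tau/m$ and $g^2=1+\tau/n$. By Jensen's inequality,
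\begin{align*}
\log(e_1e_2)&\ge\log N+\big\langle\log(m+\tau)+\log(n+\tau)\big\rangle,\\
\log(e_1e_2)&\ge2\log N+\big\langle\log(1+\tau/m)+\log(1+\tau/n)\big\rangle .
\end{align*}
Choose $\theta\in(0,1)$ so that $\zeta(p):=\log(p+\tau)-\theta\log p$ satisfies $\zeta(k)=\zeta(k+1)$. Since $\zeta$ is strictly convex as a function of $\log p$, these two points are its only minimizers in $\Nz$. Adding the two inequalities with weights $1-\theta$ and $\theta$, we get
$$\log(e_1e_2)\ge(1+\theta)\log N+\zeta(k)+\zeta(l)=\log G(k,l).$$
This proves \eqref{exact}. For a minimizer both inequalities are equalities, and $m,n\in\{k,k+1\}$. The first equality forces $Z=0$ and constant loads. The second then gives $mn=N$. Lemma \ref{key} and $e_1=e_2$ conclude the proof.
\end{proof}

\begin{remark}\label{sharp}
Let $\eta=1$ and $2r>k$. The wall with $l$ rows has width larger than $\sqrt{k(k+1)}$. By \eqref{stack}, its energy decreases if the rows with $k$ cells are placed on top and narrowed to that width. On the other hand, \eqref{novoid} shows that a cluster with $Z=0$ costs at least as much as the wall. So no minimizer fills a rectangle with sides parallel to the axes, and the condition $2r\le k$ cannot be weakened for $\eta=1$.
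\end{remark}

\section{Energy expansion: Proof of Theorem \ref{main2}}\label{sec2}

From now on $\tau>0$ is arbitrary, $N$ is large, and all constants depend only on $\tau$. We start with three properties of $F$.

First, with $\theta_\rho:=\min\{1,\tau/(2\rho)\}$ and $\theta_0:=1$, for $\rho\in[0,1]$ we have
\begin{equation}\label{Ftheta}
F(\rho)=(2\theta_\rho-\theta_\rho^2)\rho(1-\rho)=\theta_\rho^2\rho(1-\rho)+\tau(1-\theta_\rho)(1-\rho).
\end{equation}
Second, $F$ is concave on $[0,1]$ and vanishes at the endpoints. Therefore $F(\rho+\rho')\le F(\rho)+F(\rho')$ on $\Rz$. Indeed, for $\rho,\rho'\in[0,1]$ with $\rho+\rho'\le1$ this is the subadditivity of concave functions, and for $\rho+\rho'>1$ one applies the same fact to $F(1-\cdot)$. Third, $F$ is Lipschitz and
\begin{equation}\label{slope}
F'+\tau\ge c_\tau>0,
\end{equation}
where $c_\tau:=\tau^2/4$ if $\tau\le2$ and $c_\tau:=\tau-1$ otherwise.

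\begin{proof}[Proof of Theorem \ref{main2}]
Set $\kappa:=\sqrt N$. We divide the argument into four steps.

\subsection*{Step 1.} For the upper bound, let $\rho:=r/l$ and $\theta:=\theta_\rho$. We stack $r$ rows with $k+1$ cells and width $k+1-\theta(1-\rho)$, and $l-r$ rows with $k$ cells and width $k+\theta\rho$. A row with $p$ cells and width $p+a$ contributes $2p+\tau+a(a-\tau)/(p+a)$ to the sum in \eqref{stack}. Hence
$$\En/\eta\le2N+\tau l+\theta^2\rho(1-\rho)+\tau\big(k+1-\theta(1-\rho)\big)+{\rm O}(1/k).$$
Since $2\kappa=k+l+\rho+{\rm O}(1/k)$, \eqref{Ftheta} gives
\begin{equation}\label{upper}
E_N/\eta\le2N+2\tau\kappa+F(2\kappa)+C/\kappa .
\end{equation}

\subsection*{Step 2.} Let now $\Cl$ be any cluster with $\En(\Cl)\le E_N+1$. We collect some a priori bounds. The quantities
$$D:=S_1+S_2-2N,\qquad w:=W+H-2\kappa$$
are nonnegative, by \eqref{SS} and $WH\ge N$. By \eqref{slicing},
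\begin{equation}\label{excess}
\En(\Cl)/\eta\ge2N+2\tau\kappa+D+\tau w+\tau b .
\end{equation}
So \eqref{upper} gives $D,w,b\le C$. From $(W+H)^2=4N+4Z+(W-H)^2$ we get
\begin{equation}\label{w}
w=\frac Z\kappa+\frac{(W-H)^2}{4\kappa}+{\rm O}(1/\kappa),\qquad Z\le C\kappa,\qquad(W-H)^2\le C\kappa .
\end{equation}
Let $\eps:=(1+|W-H|)/\kappa$. Then $W/\kappa$ and $H/\kappa$ are both $1+{\rm O}(\eps)$.

Let $z_1(x)$ and $z_2(y)$ be the lengths of the vertical and horizontal sections of the void, and set
$$\alpha_1:=H-z_1-m\ \text{ on }I,\qquad\alpha_2:=W-z_2-n\ \text{ on }J .$$
We use \eqref{keyineq} in the form $2\int_Ufg\le\int_Imf^2+\int_Jng^2$, with $f=1+\varphi$ and $g=1+\psi$. It reads
\begin{equation}\label{linear}
D\ge\int_I(2\alpha_1\varphi-m\varphi^2)+\int_J(2\alpha_2\psi-n\psi^2)+2\int_U\varphi\psi .
\end{equation}
The choice $\varphi=\kappa^{-1}\operatorname{sign}\alpha_1$, $\psi=0$ yields $\int_I|\alpha_1|\le C\kappa$, and thus $\int_I|H-m|\le C\kappa$. The analogous bounds hold on $J$. In particular the means $\bar\alpha_1,\bar\alpha_2$ are bounded. As $W\bar\alpha_1+H\bar\alpha_2=-D$, it follows that
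\begin{equation}\label{means}
\bar\alpha_1+\bar\alpha_2={\rm O}(\eps).
\end{equation}

\subsection*{Step 3.} Let $v_1$ and $v_2$ be the means of the fractional parts $\{z_1\}$ on $I$ and $\{z_2\}$ on $J$. We show that
\begin{equation}\label{xi}
\xi:=w-v_1-v_2\ge\frac{(W-H)^2}{4\kappa}-C\eps .
\end{equation}
Let $J^*$ be the union of the lowest and the highest portion of $J$, each of measure $1$, and define $I^*\subset I$ similarly. If the section of $U$ at $x\in I$ is an interval, the section of the void consists of a lower and an upper portion of $J$. It then meets $J^*$ in length at least $\min\{1,z_1(x)\}\ge\{z_1(x)\}$. The same is true for horizontal sections. The remaining lines have measure $b$, and the strips $I\times J^*$ and $I^*\times J$ overlap in area $4$. Therefore
$$Wv_1+Hv_2\le Z+4+b,$$
and \eqref{xi} follows from \eqref{w}.

\subsection*{Step 4.} Here we use that the loads are integers. The functions $u_1:=m+\lfloor z_1\rfloor$ and $u_2:=n+\lfloor z_2\rfloor$ have means $\mu_1=H-v_1-\bar\alpha_1$ and $\mu_2=W-v_2-\bar\alpha_2$. By \eqref{means},
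\begin{equation}\label{sumrule}
\mu_1+\mu_2=2\kappa+\xi+{\rm O}(\eps).
\end{equation}
Let $\rho:=\{\mu_1\}$ and $\theta:=\theta_\rho$, and let $I'$ be given by Lemma \ref{average} for $u_1$. The function $\varphi:=\theta(\rho-1_{I'})/\kappa$ has mean zero on $I$. Since $\alpha_1=H-\{z_1\}-u_1$ and $\int_I|H-m|\le C\kappa$, we have
$$\int_I\alpha_1\varphi\ge\frac{\theta W}\kappa\big(\rho(1-\rho)-\rho v_1\big),\qquad\int_Im\varphi^2=\theta^2\rho(1-\rho)+{\rm O}(1/\kappa).$$
By \eqref{Ftheta} and $2\theta\rho\le\tau$, the first integral in \eqref{linear} is at least $F(\mu_1)-\tau v_1-C\eps$.

We define $\psi$ from $u_2$ in the same way. As $\varphi\psi$ has integral zero on $I\times J$, we have $|\int_U\varphi\psi|\le Z/\kappa^2\le C/\kappa$. The subadditivity of $F$, together with \eqref{sumrule}, \eqref{slope}, and \eqref{xi}, now gives
\begin{align*}
D+\tau w&\ge F(\mu_1)+F(\mu_2)+\tau\xi-C\eps\\
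&\ge F(2\kappa+\xi)+\tau\xi-C\eps\ \ge\ F(2\kappa)+c_\tau\frac{(W-H)^2}{4\kappa}-C\eps .
\end{align*}
We insert this into \eqref{excess} and absorb $C|W-H|$ by Young's inequality. The result is
\begin{equation}\label{lower}
\En(\Cl)/\eta\ge2N+2\tau\kappa+F(2\kappa)+\frac{c_\tau(W-H)^2}{8\kappa}-\frac C\kappa .
\end{equation}
Since $\eta\tau=2-\eta$, the theorem follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\section{Fluctuations: Proof of Theorem \ref{main3}}\label{sec3}

The term $(W-H)^2/\kappa$ in \eqref{lower} is also present for lattice squares. In that setting the energy takes discrete values, and rounding can hide this term as long as it is of order one, which produces the $N^{3/4}$ law. For deformable cells the strict inequality in \eqref{slope} removes this slack.

\begin{proof}[Proof of Theorem \ref{main3}]
It is enough to consider large $N$. If $\En(\Cl)\le E_N+1/\kappa$, then \eqref{upper} and \eqref{lower} give $|W-H|\le C$. Hence $W$ and $H$ are both $\kappa+{\rm O}(1)$.

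Since $b\le C$ and $\int_Iz_1=Z\le C\kappa$, some vertical section of $U$ is an interval $J_0\subset J$ of length at least $H-C$. Likewise, $I$ contains an interval $I_0$ of length at least $W-C$. Thus
$$|U\,\triangle\,(I_0\times J_0)|\le Z+C\kappa\le C\kappa .$$
Both sides of the rectangle $I_0\times J_0$ have length $\kappa+{\rm O}(1)$, so \eqref{law} follows.

Let now $N=k(k+1)$. By Theorem \ref{main1}(c), a minimizer fills a rectangle of area $N$ with shorter side
$$W=\kappa\Big(\frac{k+\tau}{k+1+\tau}\Big)^{1/2}=\kappa-\frac12+{\rm o}(1).$$
This rectangle meets any translate of $[0,\kappa]^2$ in area at most $W\kappa$. The symmetric difference is therefore at least $2\kappa(\kappa-W)=N^{1/2}+{\rm o}(N^{1/2})$.
\end{proof}

\end{document}
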